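\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{notass}[prop]{Notation and Assumptions}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Rbar}{\overline{R}}

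\begin{document}

\title{Definable automorphisms of simple fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Macintyre's theorem for difference fields. Let $K$ be a field definable in a supersimple theory, and let $k \subset K$ be an algebraically closed subfield. If $K$ has a definable automorphism over $k$ of infinite order, then $K$ is algebraically closed, the fixed field is quasi-finite, and any two commuting definable automorphisms over $k$ are powers of a single one. No genericity is assumed. There are similar results for simple fields whose infinite definable subfields are PAC.

It follows that the subgroups of $(\qq,+)$ are the only solvable, non-torsion groups that act faithfully on an extension of $k$ with all finite reducts supersimple. So Medvedev's theory $\qq$ACFA has the largest possible group, and its failure to be supersimple is forced.
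\end{abstract}

\maketitle

\section{Introduction}

This paper asks which groups can act on a field whose theory, with the action named, is simple.

The basic example is ACFA, the supersimple theory of existentially closed fields with one automorphism \cite{CH}. Medvedev \cite{Med} passed from $\zz$ to $\qq$. Her theory $\qq$ACFA is a union of copies of ACFA, so it is simple and its finite reducts are supersimple, although it is not supersimple itself. The next step, to $\zz^2$, is blocked by Hrushovski's example: there is no model companion. Beyarslan and Kowalski \cite{BK1} reproved and extended this, and Yanagawa \cite{Yan} has shown the same for every group containing a Baumslag--Solitar group. Model companions for PAC fields with an automorphism are studied in \cite{BK2}.

These obstructions concern existentially closed structures. They leave open whether some other action of $\zz^2$ is as tame as ACFA, whether some other action of $\qq$ is supersimple, and whether a pseudofinite field can carry a tame automorphism of infinite order. For superstable theories such questions are settled. An infinite superstable field is algebraically closed \cite{Mac,CS}, and Hrushovski \cite{Hr} showed that the identity is its only definable automorphism with infinite fixed field. Both statements fail for supersimple fields. We show that they cannot both fail for the same field, under mild hypotheses.

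A field is \emph{bounded} if it has finitely many separable extensions of each degree. Supersimple fields are perfect and bounded \cite{PP}, and large fields with simple theory are bounded \cite{PW}.

\begin{thm} \label{onethm}
Let $K$ be a field definable in a simple theory $T$, and let $\sigma$ be a definable automorphism of $K$ of infinite order whose fixed field $C$ is infinite. Assume one of the following.
\begin{enumerate}
\item $K$ is bounded and has positive characteristic.
\item $T$ is supersimple and $K$ contains infinitely many roots of unity.
\item Every infinite definable subfield of $K$, including $K$, is PAC.
\end{enumerate}
Then $K$ is separably closed, and the absolute Galois group of $C$ is $\hat{\zz}$, generated by $\sigma$. The maps $x \mapsto \sigma(x)-x$ on $K$ and $x \mapsto \sigma(x)/x$ on $K^\times$ are surjective.
\end{thm}

The theory $T$ may carry any additional structure. There is nevertheless no room for a second, independent automorphism commuting with $\sigma$.

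\begin{thm} \label{twothm}
Let $K$ be a field definable in a simple theory $T$, and let $\sigma$ and $\tau$ be commuting definable automorphisms of $K$ whose common fixed field $C$ is infinite. Assume one of the following.
\begin{enumerate}
\item $T$ is supersimple, and $C$ has positive characteristic or contains infinitely many roots of unity.
\item Every infinite definable subfield of $K$, including $K$, is PAC.
\end{enumerate}
Then $\sigma^i \tau^j$ is the identity for some $(i,j) \neq (0,0)$.
\end{thm}

In both theorems $C$ must be infinite, as is shown by the Frobenius map on a pseudofinite field and on a model of ACFA.

Call an action of a group $G$ on a field $K$ \emph{locally supersimple} if $(K,+,\cdot,g_1,\ldots,g_m)$ is supersimple for all $g_1, \ldots, g_m \in G$. These are the actions that are approximated by supersimple reducts in the manner of \cite{Med}.

\begin{thm} \label{groupthm}
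Let $k$ be an algebraically closed field, and let $G$ be a solvable group with an element of infinite order.
\begin{itemize}
\item $G$ has a faithful, locally supersimple action over $k$ on some field extension of $k$ if and only if $G$ embeds into $(\qq,+)$.
\item $G$ has such an action whose full theory is supersimple if and only if $G \cong \zz$.
\end{itemize}
\end{thm}

Our main model-theoretic tool is a dichotomy for arbitrary automorphisms, which needs nothing beyond simplicity.

\begin{thm} \label{purethm}
Let $K$ be an infinite field definable over a model $N$ of a simple theory, and let $g$ be any automorphism of the field $K(N)$. Then either $g$ is definable in $N$, or some generic type of $K^2$ over $N$ is finitely satisfiable in the graph of $g$.
\end{thm}

We apply this to a nonstandard power of $\sigma$. The next definition says that such a power is never definable.

\begin{deff} \label{discdef}
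A definable automorphism $\sigma$ of infinite order is \emph{discrete} if no uniformly definable family of maps contains $\sigma^n$ for infinitely many $n \in \nn$.
\end{deff}

The conclusion of Theorem \ref{onethm} holds for every discrete automorphism, with infinite fixed field, of a bounded simple field. The three hypotheses serve only to give boundedness and discreteness.

Theorem \ref{onethm} reduces Theorem \ref{twothm} to the case where $\tau$ has the same fixed field as $\sigma$, up to finite degree, and behaves like an irrational power of $\sigma$. The solutions of $x + a\sigma(x) + b\tau(x) = 0$ are then paired definably with those of the adjoint equation. We make the rank of this pairing arbitrarily large by building $a$ and $b$ from a curve with a point of high multiplicity, and this contradicts simplicity.

We have not removed the hypothesis on roots of unity in characteristic zero. Doing so amounts to the following.

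\begin{conj} \label{discconj}
In a supersimple theory, every definable automorphism of infinite order of a field of characteristic zero is discrete.
\end{conj}

By Proposition \ref{pacdisc}, this follows from the conjecture that infinite supersimple fields are PAC (see \cite{PSW,PW}). We also do not know whether a nonabelian free group can act as in Theorem \ref{groupthm}.

Several of our methods have earlier sources. Taking a type of maximal rank in a closed semigroup of types follows Newelski's work on stable groups \cite{New}. Lemma \ref{addsurj} adapts the chain condition argument used for Artin--Schreier maps in \cite{KSW}, and the Galois theory in Proposition \ref{closedprop} is Macintyre's. Granger \cite{Gr} showed that nondegenerate bilinear forms of infinite dimension over infinite fields are not simple. The construction of operators from line bundles on curves is due to Krichever, Drinfeld and Mumford \cite{Dr,Mum}. Our three-term operator is the one attached to the hexagonal dimer model \cite{KO}.

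Section \ref{sec2} proves Theorem \ref{purethm}, Section \ref{sec3} proves Theorem \ref{onethm}, and Section \ref{sec4} proves Theorems \ref{twothm} and \ref{groupthm}. The Appendix contains a computation with trinomials. We assume familiarity with groups in simple theories, as in \cite{Wag}. Section \ref{sec4} also uses the Riemann--Roch theorem and Newton polygons of curves.

\section{Some pure simplicity theory} \label{sec2}

\subsection{Conventions and background.}

We work in a monster model of a complete simple theory $T = T^{eq}$. \emph{Definable} means definable with parameters, and \emph{independent} refers to forking. Throughout, $K$ is an infinite definable field, and its parameters are added to the language. A field is \emph{large} if every curve over it with a smooth rational point has infinitely many rational points. PAC fields are large.

\begin{fact} \label{chainfact}
\begin{enumerate}
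\item A uniformly definable family of sets has no infinite strictly monotone chain.
\item {\rm(\cite[Theorem 4.2.12]{Wag})} Given a uniformly definable family of subgroups of a definable group, there is a finite bound on the length of chains $H_1 \supset H_1 \cap H_2 \supset \cdots$, with the $H_i$ in the family, in which each term has infinite index in the previous one.
\end{enumerate}
\end{fact}

Let $V$ be the ring $K^d$. An \emph{affine map} is a map $x \mapsto ux+v$ with $u \in (K^\times)^d$ and $v \in V$. For each formula $\phi(x,y)$ with $x$ ranging over $V$, and each $m \geq 2$, take the local rank $D(\,\cdot\,,\phi(ux+v,y),m)$, where $u \in (K^\times)^d$, $v$ and $y$ are the parameter variables. Fix a well-ordering of the pairs $(\phi,m)$, and write $D(a/A)$ for the resulting sequence of ranks of $\tp(a/A)$. A definable set is \emph{generic} if it belongs to a generic type.

\begin{fact} \label{rankfact} {\rm(\cite{Pil}, \cite{PSW}, \cite[Chapter 4]{Wag}; see also \cite[Section 3]{PW})} Let $N$ be a small model.
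\begin{enumerate}
\item Each of these ranks is finite and invariant under affine maps. The types over $N$ on which it is at least a given integer form a closed set.
\item For $A \subset B$, we have $D(a/B) \leq D(a/A)$ in every coordinate, and $D(a/B) = D(a/A)$ if and only if $a$ is independent from $B$ over $A$.
\item Generic types of $(V,+)$ exist and are preserved by restriction and by nonforking extension. Generic sets do not divide over $\emptyset$. Genericity is preserved by affine maps and, for $d=1$, by $x \mapsto 1/x$.
\item If $(y,y')$ is generic in $K^2$ over $N$, then $y'$ is generic in $K$ over $Ny$.
\item A subgroup of $V$ that is type-definable over $N$ has bounded index if and only if it contains an element generic over $N$.
\end{enumerate}
\end{fact}

\begin{fact} \label{stabfact} {\rm(\cite{Pil}, \cite[Section 4.5]{Wag})}
Let $(G,+)$ be an abelian group definable over a model $N$, and let $p$ be a complete type of $G$ over $N$. Let $\St(p)$ be the set of $c \in G$ such that $a+c \models p$ for some $a \models p$ independent from $c$ over $N$. Then $\Stab_G(p) := \St(p) + \St(p)$ is a subgroup, type-definable over $N$. If it has bounded index, then $p$ is generic.
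\end{fact}

\begin{fact} \label{superfact} {\rm(\cite{PSW}, \cite[Chapter 5]{Wag})}
Suppose that $T$ is supersimple. Then $\SU(K) = \omega^\alpha \cdot n$ for some ordinal $\alpha$ and some $n \geq 1$. For definable abelian groups $H \leq G$ we have $\SU(G) \leq \SU(H) \oplus \SU(G/H)$, and $\SU(H) = \SU(G)$ if and only if $H$ has finite index.
\end{fact}

\subsection{Closures of subrings.}

\begin{notass} \label{ringnota}
$N$ is a small model, and $R$ is an infinite subring of $V(N)$, not necessarily definable.
\begin{itemize}
\item $\Rbar$ is the set of $a \in V$ such that $\tp(a/N)$ is finitely satisfiable in $R$.
\item A pair $(b,a)$ is \emph{good} if $b \in \Rbar$ and $\tp(a/Nb)$ is finitely satisfiable in $R$.
\item For $a \in \Rbar$, the type $\tp(a/N)$ is \emph{maximal} if $D(a/N)$ is lexicographically greatest among elements of $\Rbar$.
\end{itemize}
\end{notass}

The set $\Rbar$ is type-definable over $N$. If $(b,a)$ is good, then $a$ and $b$ are independent over $N$ and $\tp(a,b/N)$ is finitely satisfiable in $R^2$, so $a+b$ and $ab$ lie in $\Rbar$. Given $b \in \Rbar$, every type over $N$ of an element of $\Rbar$ has a realization $a$ with $(b,a)$ good.

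Maximal types exist: maximize the ranks one at a time, using Fact \ref{rankfact}(1) and compactness at limit stages. They are nonalgebraic, since $R$ is infinite and the algebraic types are exactly those with all ranks zero.

\begin{lem} \label{maxlem}
With Notation and Assumptions \ref{ringnota}, let $(G,*)$ be $(V,+)$ or, if $d=1$, $(K^\times,\cdot)$. Let $p$ be a maximal type.
\begin{enumerate}
\item If $(b,a)$ is good, $b \in G$ and $a \models p$, then $\tp(a*b/N)$ is maximal and $a*b$ is independent from $b$ over $N$.
\item $\Stab_G(p)$ is the group generated by the elements $b * (b')^{-1}$, where $b,b' \in \Rbar \cap G$ have the same type over $N$. In particular, $\Rbar \cap G$ meets only boundedly many cosets of $\Stab_G(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $G$ additively in both cases. Translations of $G$ are affine maps, so in every coordinate
$$D(a+b/N) \geq D(a+b/Nb) = D(a/Nb) = D(a/N).$$
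As $a+b \in \Rbar$ and $p$ is maximal, equality holds throughout. This is (1).

For (2), first suppose that $b$ and $b'$ are independent over $N$. Choose $a \models p$ with $(b,a)$ good, put $c := a+b$, and choose $c'$ with $\tp(c',b'/N) = \tp(c,b/N)$. By (1) and the independence theorem, some $e$ independent from $b,b'$ over $N$ realizes both $\tp(c/Nb)$ and $\tp(c'/Nb')$. Then $e-b$ and $e-b'$ realize $p$, and
$$D(e-b/Nbb') = D(e/Nbb') = D(c/N) = D(a/N).$$
So $e-b$ is independent from $b,b'$ over $N$, and $b-b' \in \St(p)$. In general, compare $b$ and $b'$ with a third realization of their type, independent from both, to get $b-b' \in \St(p)+\St(p)$. Conversely, every element of $\St(p)$ is a difference of two realizations of $p$.
\end{proof}

The same types are maximal for both group laws, so additive information has multiplicative consequences.

\begin{prop} \label{ringprop}
Let $R$ be an infinite subring of $K(N)$, and let $H \leq K^\times$ be definable over $N$. Suppose that for all $a_1, \ldots, a_m \in R$ there is a nonzero $e \in R$ with $e + a_i \in eH$ for all $i$. Then $R \setminus \{0\}$ meets only finitely many cosets of $H$.
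\end{prop}

\begin{proof}
By compactness, some nonzero $e \in \Rbar$ satisfies $e+r \in eH$ for all $r \in R$. Choose $a$ of maximal type with $(e,a)$ good. Then $e + a \in eH$ by finite satisfiability. By Lemma \ref{maxlem}(1), $q := \tp(e+a/N)$ is maximal and $e+a$ is independent from $e$ over $N$. The coset $eH = (e+a)H$ is therefore algebraic, hence definable, over $N$. So all realizations of $q$ lie in one coset of $H$, and $\Stab_{K^\times}(q) \leq H$. By Lemma \ref{maxlem}(2), the type-definable set $\Rbar \setminus \{0\}$ meets boundedly many cosets of $H$, and thus finitely many.
\end{proof}

\subsection{Graphs of automorphisms.}

\begin{proof}[Proof of Theorem \ref{purethm}]
Let $R \subset K(N)^2$ be the graph of $g$, let $p$ be a maximal type, and let $S$ be its additive stabilizer. The description in Lemma \ref{maxlem}(2) shows that $S$ is closed under multiplication by $R$. Let $S_1$ be the projection of $S$ to the first coordinate, and let $S_2 := \{ c : (0,c) \in S \}$. Both are subgroups of $K$, type-definable over $N$ and closed under multiplication by $K(N)$.

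Such a subgroup $U$ is zero or has bounded index. Indeed, let $0 \neq c \in U$, and take $t$ generic over $N$ with $\tp(t/Nc)$ finitely satisfiable in $N$. Then $tc$ lies in $U$ and is generic over $N$.

The first projection of $\Rbar$ is unbounded, while $\Rbar$ meets boundedly many cosets of $S$. So $S_1 \neq 0$. If also $S_2 \neq 0$, then $S$ has bounded index in $K^2$ and $p$ is generic, as wanted.

Suppose that $S_2 = 0$. By compactness there is an $N$-definable set $Z = -Z$ containing $S$ such that $Z+Z+Z+Z$ meets $\{0\} \times K$ only in $0$. A subset of $R$ whose distinct elements never differ by an element of $Z$ is finite, since otherwise $\Rbar$ would meet unboundedly many cosets of $S$. Take a maximal such subset $\{r_1, \ldots, r_m\}$. Then $R$ is contained in the $N$-definable set $W := \bigcup_i (r_i + Z)$. The set $W - W$ is covered by $m^2$ translates of $Z+Z$, so it meets $\{0\} \times K$ in at most $m^2$ points.

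Choose distinct $c_0, \ldots, c_{m^2} \in K(N)$. We claim that for $x,y \in K(N)$,
$$y = g(x) \mbox{ if and only if } (xc_j,\, y\,g(c_j)) \in W \mbox{ for all } j.$$
The left side implies the right because $R \subset W$. If the right side holds, subtracting $(xc_j, g(xc_j))$ puts $(0, (y - g(x))\,g(c_j))$ in $W-W$ for all $j$. This forces $y = g(x)$. So $g$ is definable in $N$.
\end{proof}

\begin{cor} \label{mixcor}
Let $\sigma$ be a discrete automorphism of $K$, and let $E \subset K^2$ be a definable set containing the graph of $\sigma^n$ for all $n \in \nn$. Then there are a model $N$ over which $\sigma$ and $E$ are defined, and some $y \in K$, such that $\{ z : (ry,z) \in E \}$ is generic for every $r \in K(N)^\times$.
\end{cor}

\begin{proof}
Let $M$ be a small model over which $\sigma$ and $E$ are defined. Let $N$ be an ultrapower of $M$ by a nonprincipal ultrafilter on $\nn$, embedded in the monster model over $M$, and let $g$ be the ultraproduct of the maps $\sigma^n$. By \L o\'s's theorem, the graph $R$ of $g$ lies in $E$, and $g$ is not definable in $N$. Theorem \ref{purethm} gives $(y,y') \in \Rbar$ generic over $N$. For $r \in K(N)^\times$, the pair $(ry, g(r)y')$ is again generic over $N$ and lies in $\Rbar \subset E$. Now apply Fact \ref{rankfact}(4).
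\end{proof}

\section{One automorphism} \label{sec3}

\begin{notass} \label{signota} (For all of this section.)
\begin{itemize}
\item $\sigma$ is a definable automorphism of $K$ of infinite order.
\item Its fixed field $C := \fix(\sigma)$ is infinite.
\item $H := \{ \sigma(y)/y : y \in K^\times \}$, and $\chi : K^\times \to K^\times/H$ is the quotient map.
\end{itemize}
\end{notass}

Note that $\chi \circ \sigma = \chi$ and that $[K:C]$ is infinite.

\subsection{Linear equations and a bilinear form.}

\begin{lem} \label{addsurj}
The map $\sigma - 1 : K \to K$ is surjective.
\end{lem}

\begin{proof}
Let $I$ be its image. The groups $aI$ with $a \in K^\times$ are vector spaces over $C$, and a proper $C$-subspace has infinite index. By Fact \ref{chainfact}(2), their intersection equals some $a_1 I \cap \cdots \cap a_m I$. This intersection is an ideal of $K$, so it suffices to show that it is nonzero.

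By independence of characters, the maps $x \mapsto \sum_{i=0}^{m} \sigma^i(b_i x)$ form a right $K$-vector space of dimension $m+1$. For each $j$, those of the form $a_j (\sigma - 1) P$, with $P$ of order less than $m$, form a hyperplane. These $m$ hyperplanes share a nonzero map, and its image lies in every $a_j I$.
\end{proof}

\textbf{From now on, $\xi$ is an element of $K$ with $\sigma(\xi) = \xi + 1$.}

Let $\tau$ be a definable automorphism of $K$ that commutes with $\sigma$ and fixes $C$ pointwise. For $a,b \in K$, define
$$Lx := x + a\sigma(x) + b\tau(x), \qquad L^*y := y + \sigma^{-1}(ay) + \tau^{-1}(by).$$
Given $x \in \ker L$ and $y \in \ker L^*$, put $\alpha := x\sigma^{-1}(ay)$ and $\beta := x\tau^{-1}(by)$. Then
$$(\sigma - 1)\alpha + (\tau - 1)\beta = y\,Lx - x\,L^*y = 0.$$
Choose $z$ with $(\sigma - 1)z = \beta$, and define
\begin{equation} \label{pairing}
\langle x,y \rangle := \alpha + (\tau - 1)z.
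\end{equation}
This does not depend on $z$, because $\tau$ fixes $C$. It is killed by $\sigma - 1$. So (\ref{pairing}) is a $C$-bilinear form $\ker L \times \ker L^* \to C$.

\begin{lem} \label{ranklem}
As $\tau$ ranges over such automorphisms in a uniformly definable family, and $a,b$ range over $K$, the rank of the form {\rm(\ref{pairing})} has a finite bound.
\end{lem}

\begin{proof}
The groups $H_y := \{ x \in \ker L : \langle x,y \rangle = 0 \}$ are uniformly definable in $a$, $b$, $y$ and the parameter of $\tau$. If the rank is at least $r$, there are $x_i$ and $y_j$, for $1 \leq i,j \leq r$, such that $(\langle x_i, y_j \rangle)$ is the identity matrix. Then $H_{y_1} \supset H_{y_1} \cap H_{y_2} \supset \cdots$ is a strictly decreasing chain of $r$ vector spaces over $C$. Apply Fact \ref{chainfact}(2).
\end{proof}

\subsection{Discreteness.}

\begin{lem} \label{perlem}
If $\sigma$ has periodic points of arbitrarily large exact period, then $\sigma$ is discrete. In characteristic $p>0$ it has points of exact period $p^j$ for all $j$, so it is always discrete.
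\end{lem}

\begin{proof}
Suppose that the maps $\sigma^n$ are uniformly definable for $n$ in an infinite set $I$. Then so are the fields $\fix(\sigma^{n-n'})$ for $n > n'$ in $I$. By pigeonhole, every positive integer divides one of these differences. Given a difference $m$, choose a periodic point outside $\fix(\sigma^m)$, and then a difference $m'$ divisible by $m$ and by the period of that point. Then $\fix(\sigma^m) \subsetneq \fix(\sigma^{m'})$. Repeating this contradicts Fact \ref{chainfact}(1).

In characteristic $p$ we have $\sigma^{p^j} - 1 = (\sigma-1)^{p^j}$. By Lemma \ref{addsurj}, the kernel of this map has dimension $p^j$ over $C$.
\end{proof}

\begin{lem} \label{langlem}
Suppose that $T$ is supersimple. Then $H$ has finite index in $K^\times$. If $K$ is algebraically closed and $J$ is an abelian variety over $C$, then $\sigma - 1$ is surjective on $J(K)$.
\end{lem}

\begin{proof}
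Write $\SU(K) = \omega^\alpha \cdot n$. Every $C^m$ embeds definably in $K$, so $\SU(C) < \omega^\alpha$, and then $\SU(C^m) < \omega^\alpha$ for all $m$. Let $A$ be $\gm$ or $J$. Then $\SU(A(K)) = \omega^\alpha \cdot n \dim A$. For $J$, this holds because $J$ is a finite union of affine varieties, each finite over $\mathbb{A}^{\dim J}$. The kernel $A(C)$ of $\sigma - 1$ has rank less than $\omega^\alpha$. By Fact \ref{superfact}, the image has the same rank as $A(K)$, and so has finite index. Finally, $J(K)$ is divisible, so it has no proper subgroup of finite index.
\end{proof}

\begin{prop} \label{superdisc}
If $T$ is supersimple and $K$ contains infinitely many roots of unity, then $\sigma$ is discrete.
\end{prop}

\begin{proof}
We find points of large period and apply Lemma \ref{perlem}. Roots of unity are periodic. If their periods are bounded, some power $\sigma^j$ with $j \geq 1$ fixes all of them. By Lemma \ref{langlem} for $\sigma^j$, there is $w \geq 1$ such that $\sigma^j(y) = \zeta^w y$ has a nonzero solution for every root of unity $\zeta \in K$. The period of $y$ under $\sigma^j$ is the order of $\zeta^w$, and these orders are unbounded.
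\end{proof}

Without roots of unity, we use the bilinear form together with the following lemma, which is proved in the Appendix.

\begin{lem} \label{trinlem}
Let $k$ be a PAC field of characteristic zero, $n \geq 3$ and $w \geq 1$. Then some polynomial $1 + aX + bX^n$ over $k$ has $n$ distinct roots, all of them $w$th powers in $k^\times$.
\end{lem}

\begin{prop} \label{pacdisc}
If the characteristic is zero and every definable subfield of $C$ is PAC, then $\sigma$ is discrete.
\end{prop}

\begin{proof}
The set
$$A := \{ c \in C : \chi(\xi + \lambda + c) = \chi(\xi + \lambda) \mbox{ for all } \lambda \in C \}$$
is a definable additive group containing $1$. If $c \in C^\times$ and $cA \subset A$, then $cA = A$, by Fact \ref{chainfact}(1) applied to the sets $c^jA$. So $\{ c \in C : cA \subset A \}$ is a definable subfield of $C$, and it is contained in $A$. Let $N$ be a model that contains $\xi$ and over which $\sigma$ is defined, and let $k$ be the set of $N$-points of this subfield. Then $k$ is PAC, and $\chi(\xi - c) = \chi(\xi)$ for all $c \in k$.

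We check the hypothesis of Proposition \ref{ringprop} for $R := k[\xi]$. Let $a_1, \ldots, a_m \in k[X]$. Choose a monic $f \in k[X]$ of degree $d > \max_i \deg a_i$ with $d$ distinct roots in $k$. Consider the scheme of tuples $(\epsilon, (c_{il}))$ such that
$$f + \epsilon a_i = \prod_{l=1}^{d} (X - c_{il}) \quad \mbox{for all } i \leq m.$$
It is finite over the $\epsilon$-line, and \'etale at a $k$-point above $\epsilon = 0$. As $k$ is large, it has a $k$-point with $\epsilon \neq 0$. Put $e := f(\xi)/\epsilon$. Then
$$\chi(e + a_i(\xi)) = \chi(\epsilon)^{-1}\chi(\xi)^d = \chi(e)$$
for all $i$, as required. So $k^\times$ meets finitely many cosets of $H$, and for some $w \geq 1$ all $w$th powers in $k^\times$ lie in $H$.

Now let $n \geq 3$ and $\tau := \sigma^n$. Take $q(X) = 1 + aX + bX^n$ from Lemma \ref{trinlem}, with roots $\rho_1, \ldots, \rho_n \in H \cap k$. Choose $e_i \neq 0$ with $\sigma(e_i) = \rho_i e_i$. Then $Le_i = 0$ and $L^*(1/e_j) = 0$. For the pair $(e_i, 1/e_j)$ we have
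$$\alpha = a\rho_j\, e_i/e_j, \qquad \beta = b\rho_j^n\, e_i/e_j.$$
If $i \neq j$, take $z = \beta/(\rho_i/\rho_j - 1)$ in (\ref{pairing}). The value lies in $C \cap C e_i/e_j$, which is $0$. If $i=j$, take $z = \beta\xi$. The value is $a\rho_i + nb\rho_i^n = \rho_i q'(\rho_i) \neq 0$. So the form has rank at least $n$. By Lemma \ref{ranklem}, a uniformly definable family contains only finitely many of the $\sigma^n$.
\end{proof}

\subsection{The multiplicative equation and the Galois group.}

\begin{prop} \label{multsurj}
If $\sigma$ is discrete, then $H = K^\times$.
\end{prop}

\begin{proof}
Define an equivalence relation $E$ on $K$ as follows. Each element of $C$ forms a class by itself, and $y,y' \notin C$ are equivalent when
$$\chi(y - \lambda) = \chi(y' - \lambda) \mbox{ for all } \lambda \in C.$$
It is definable over the parameters of $\sigma$, and it contains the graph of every $\sigma^n$. The group $\SL_2(C)$ acts on $K \setminus C$ by M\"obius transformations, and this action is generated by translations and by $y \mapsto -1/y$. These preserve generic sets. They also preserve $E$, since $-1/y - \lambda = -\lambda(y + 1/\lambda)/y$ for $\lambda \neq 0$.

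We claim that every generic class $Y$ is contained in $H$. A generic class does not divide, so its code is algebraic over the parameters of $\sigma$. The orbit of $Y$ under $\SL_2(C)$ is thus a definable set of algebraic imaginaries, and is finite. As $C$ is infinite, $\SL_2(C)$ has no proper subgroup of finite index. So $Y$ is invariant, and $\chi(y + \mu) = \chi(y)$ for all $y \in Y$ and $\mu \in C$. Applying this to $-1/y \in Y$ gives $\chi(-1/y - 1) = \chi(-1/y)$, that is, $\chi(y+1) = 1$. Hence $\chi(y) = 1$, as claimed.

Take $N$ and $y$ from Corollary \ref{mixcor}. By the claim, $ry \in H$ for all $r \in K(N)^\times$. So $K(N)^\times \subset H$. As $H$ is defined over $N$, it is all of $K^\times$.
\end{proof}

\begin{prop} \label{closedprop}
If $\sigma$ is discrete and $K$ is bounded, then $K$ is separably closed, and the absolute Galois group of $C$ is $\hat{\zz}$, generated by $\sigma$.
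\end{prop}

\begin{proof}
Suppose that $K$ is not separably closed. Let $\ell$ be the least prime dividing the degree of some finite Galois extension of $K$. Then some finite separable extension $K'$ of $K$ has a cyclic extension of degree $\ell$. If $\ell$ is not the characteristic, then $K$ contains the $\ell$th roots of unity, by minimality of $\ell$. In that case put $B := K'^{\times}/(K'^{\times})^\ell$. Otherwise put $B := K'/\{x^\ell - x : x \in K'\}$. As $K'$ is bounded, $B$ is finite and nontrivial, by Kummer or Artin--Schreier theory.

Extend $\sigma$ to the separable closure of $K$. It permutes the finitely many separable extensions of degree $[K':K]$. So a positive power of it restricts to an automorphism $\rho$ of $K'$, and we may choose the power so that $\rho$ acts trivially on $B$. After a choice of basis over $K$, both $K'$ and $\rho$ are definable. The fixed field of $\rho$ contains $C$, and $\rho$ is discrete because its restriction to $K$ is. By Proposition \ref{multsurj} or Lemma \ref{addsurj}, applied to $(K',\rho)$, the map $\rho - 1$ is surjective on $B$. So $B$ is trivial, a contradiction.

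Now $K$ contains the separable closure of $C$, so $\sigma$ topologically generates the absolute Galois group of $C$. A point of exact period $n$ generates a cyclic extension of $C$ of degree $n$. It remains to find a point whose period is divisible by a given prime power $\ell^j$. If $\ell$ is the characteristic, use Lemma \ref{perlem}. Otherwise, take a root of unity $\zeta$ of order $\ell^j$ and a positive power $\sigma^m$ fixing it, and solve $\sigma^m(y) = \zeta y$ by Proposition \ref{multsurj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onethm}]
In each case $K$ is bounded, by assumption or by \cite{PP,PW}. The automorphism $\sigma$ is discrete by Lemma \ref{perlem} in positive characteristic, and by Proposition \ref{superdisc} or \ref{pacdisc} in characteristic zero. Now apply Lemma \ref{addsurj} and Propositions \ref{multsurj} and \ref{closedprop}.
\end{proof}

\section{Groups of automorphisms} \label{sec4}

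\subsection{Reduction to irrational powers.} \label{redsec}

Suppose that Theorem \ref{twothm} fails, so that $\sigma$ and $\tau$ generate a group $G \cong \zz^2$. Under either hypothesis, Theorem \ref{onethm} applies to every definable field between $C$ and $K$, and to each of its definable automorphisms over $C$ of infinite order.

Let $1 \neq \rho \in G$. Applying Theorem \ref{onethm} to $(K,\rho)$ shows that $K$ is separably closed and that $\fix(\rho)$ is not. Applying it to $\fix(\rho)$ then shows that every element of $G$ has finite order on $\fix(\rho)$. So $\fix(\rho)$ is a finite extension of $C$. We may therefore replace $\tau$ by a power that fixes $\fix(\sigma)$ pointwise, and replace $C$ by $\fix(\sigma)$. This brings us to the following situation.

\begin{notass} \label{twonota} (Until Theorem \ref{twothm} is proved.)
\begin{itemize}
\item $\tau$ fixes $C = \fix(\sigma)$ pointwise, and $[\fix(\sigma^i\tau^j) : C]$ is finite for all $(i,j) \neq (0,0)$.
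\item $\sigma(\xi) = \xi+1$, and $c := \tau(\xi) - \xi$. Note that $c \in C$.
\item $n$ is a prime other than the characteristic, and $F := \fix(\sigma^n)$. This is a cyclic extension of $C$ of degree $n$.
\item $\tau$ acts on $F$ as $\sigma^s$, where $0 \leq s < n$.
\item $\Lambda := \{ (i,j) \in \zz^2 : i + sj \equiv 0 \bmod n \}$.
\end{itemize}
\end{notass}

If $(i,j) \in \Lambda$ is nonzero, then $n$ divides $[\fix(\sigma^i\tau^j):C]$. A given nonzero vector therefore lies in $\Lambda$ for only finitely many $n$. So \emph{the length of the shortest nonzero vector of $\Lambda$ tends to infinity with $n$}.

Fix $r \geq 1$. For large $n$, we will find $a,b \in F$ for which the form (\ref{pairing}) has rank at least $r$.

\subsection{A curve with an $r$-fold point.}

Let $k_0$ be the prime field, and let $\Delta$ be the triangle with vertices $(0,0)$, $(n,0)$ and $(0,n)$.

\begin{lem} \label{curvelem}
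For large $n$, there is a polynomial $\Phi \in k_0[\lambda,\mu]$ with the following properties.
\begin{enumerate}
\item Its exponents lie in $\Lambda \cap \Delta$, and the coefficients of $1$, $\lambda^n$ and $\mu^n$ are $1$.
\item In $k_0[[\lambda - 1,\mu - 1]]$ it is a unit times $\prod_{i=2}^{r+1} \big(\lambda - 1 - \phi_i(\mu - 1)\big)$, where each $\phi_i$ is a power series of order exactly $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal at $(1,1)$. Put $\Psi := \prod_{i=2}^{r+1} (\lambda - 1 - (\mu-1)^i)$, and fix $M > \deg \Psi$. A power series congruent to $\Psi$ modulo $\mathfrak{m}^M$ has the same Newton polygon as $\Psi$ at $(1,1)$. That polygon has $r$ edges of distinct slopes, each of width one in $\lambda - 1$. So any such series factors as in (2), by Weierstrass preparation and Hensel's lemma.

The lattice $\Lambda$ has covolume $n$, so it has a basis $w_1,w_2$ with $|w_1||w_2| \leq 2n$. For large $n$ both lengths are at least $100M$, and hence at most $n/(50M)$. Choose $w_0 \in \Lambda$ within $|w_1|+|w_2|$ of $(n/3,n/3)$. The points $w_0 + iw_1 + jw_2$ with $0 \leq i,j < M$ are within $n/25$ of $(n/3,n/3)$, so they are interior to $\Delta$.

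Let $m_l$ be the Laurent monomial in $\lambda,\mu$ with exponent $w_l$. As $\det(w_1,w_2) = \pm n$ is invertible in $k_0$, the functions $m_1 - 1$ and $m_2 - 1$ are local coordinates at $(1,1)$. So the monomials $m_0m_1^im_2^j$ with $0 \leq i,j < M$ span the local ring modulo $\mathfrak{m}^M$. Adding a suitable combination of them to $1 + \lambda^n + \mu^n$ gives $\Phi \equiv \Psi$ modulo $\mathfrak{m}^M$.
\end{proof}

Fix such $n$ and $\Phi$. The vectors $(0,1)$ and $(1,-1)$ are not in $\Lambda$, so $s \neq 0,1$. As $n$ is prime, the only points of $\Lambda$ on the boundary of $\Delta$ are the vertices. Also, each of the functionals $i$, $j$ and $-i-j$ maps $\Lambda$ onto $\zz$, so these are the primitive inner normals of $\Delta$ with respect to $\Lambda$.

Regard $\Phi$ as a function on the torus with character group $\Lambda$. The inclusion $\Lambda \subset \zz^2$ makes $\gm^2$ an \'etale cover of this torus. A triangle with primitive edges is not a nontrivial Minkowski sum of lattice polygons, so $\Phi = 0$ is a geometrically integral curve in the torus. Let $X$ be its smooth projective model over $k_0$, and let $\gamma$ be the genus of $X$.

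Each edge of $\Delta$ has lattice length one. So it contributes exactly one point at infinity of $X$, which is rational, and the order of a monomial at that point is given by the inner normal. Call these points $Q_1$, $Q_2$ and $Q_0$, and put $\delta_l := Q_l - Q_0$. Then $\divv(\lambda^i\mu^j) = i\delta_1 + j\delta_2$ for $(i,j) \in \Lambda$. In particular, the functions $u := \lambda^n$ and $v := \lambda^{-s}\mu$ on $X$ satisfy
\begin{equation} \label{divs}
\divv u = n\delta_1, \qquad \divv v = \delta_2 - s\delta_1.
\end{equation}
The $r$ branches in Lemma \ref{curvelem}(2) give distinct points $P_1, \ldots, P_r \in X(k_0)$, with $u(P_i) = v(P_i) = 1$.

\subsection{Operators with large kernels.}

The automorphism $\sigma$ acts through $F$ on functions and divisors on $X_F$. Call a divisor $\DD$ on $X_F$ \emph{twisted} if $\sigma\DD$ is linearly equivalent to $\DD - \delta_1$. Adding a divisor defined over $k_0$ preserves this property.

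\begin{lem} \label{twistlem}
There are twisted divisors of every degree.
\end{lem}

\begin{proof}
Let $J$ be the Jacobian of $X$. Since $X$ has a rational point, it suffices to find $e \in J(F)$ with $\sigma(e) = e - [\delta_1]$.

If $T$ is supersimple, then $K$ is perfect, hence algebraically closed, and Lemma \ref{langlem} gives a solution $e \in J(K)$. As $n[\delta_1] = 0$, it is fixed by $\sigma^n$.

Otherwise $C$ is PAC. The homomorphism $\Gal(F/C) \to J(C)$ sending $\sigma$ to $-[\delta_1]$ is a cocycle, so it defines a torsor under $J$ over $C$. This torsor has a $C$-point, which is the required $e$.
\end{proof}

The next lemma is a form of Drinfeld's vanishing lemma \cite{Dr,Mum}.

\begin{lem} \label{vanlem}
If $\DD$ is twisted of degree $\gamma - 1$, then $h^0(\DD + jQ_0) = j$ for all $j \geq 0$.
\end{lem}

\begin{proof}
Let $d \in \zz$ be least such that $\EE := \DD + dQ_0$ has a nonzero section. Then $h^0(\EE) = 1$ and $h^0(\EE - Q_0) = 0$. Applying $\sigma^j$ gives
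$$h^0(\EE + jQ_0 - jQ_1) = 1, \qquad h^0(\EE + (j-1)Q_0 - jQ_1) = 0.$$
So for each $j \geq 0$, some section of $\EE + jQ_0$ is not a section of $\EE + (j-1)Q_0$. Hence $h^0(\EE + jQ_0) = j+1$ for all $j \geq -1$. For large $j$, Riemann--Roch now gives $\deg \EE = \gamma$, that is, $d=1$.
\end{proof}

Fix an effective twisted divisor $\DD$ of degree $\gamma$. By Lemma \ref{vanlem}, $h^0(\DD + jQ_0) = j+1$ for $j \geq 0$. Also $h^0(\DD - P) = 0$ for every $P \in X(k_0)$, so no such $P$ lies in the support of $\DD$ or of its conjugates.

Choose $f \in F(X)$ with $\divv f = \sigma\DD - \DD + \delta_1$. For $j \geq 0$, put
$$f_j := f \cdot \sigma(f) \cdots \sigma^{j-1}(f), \quad \mbox{so that} \quad \divv f_j = \sigma^j\DD - \DD + j\delta_1.$$
The function $f_j$ has a pole of order exactly $j$ at $Q_0$. So $f_0, \ldots, f_j$ is a basis of $H^0(\DD + jQ_0)$.

The function $f_n$ is fixed by $\sigma$, so $f_n = \kappa u$ for some $\kappa \in C^\times$, by (\ref{divs}). Theorem \ref{onethm} gives $y \in K^\times$ with $\sigma^n(y) = \kappa y$. Then $\sigma(y)/y$ lies in $F$ and has norm $\kappa$. Dividing $f$ by this element, we may assume that $f_n = u$.

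Put $h := vf_s$. Then $\divv h = \sigma^s\DD - \DD + \delta_2$. So $1$, $f$ and $h$ all lie in the two-dimensional space $H^0(\DD + Q_0)$. As $f$ vanishes at $Q_1$ and $h$ does not, $f$ and $h$ form a basis. Hence there are $a,b \in F$ with
\begin{equation} \label{threeterm}
1 + af + bh = 0.
\end{equation}
Let $L = 1 + a\sigma + b\tau$ for these $a$ and $b$.

\begin{lem} \label{kerlem}
The kernel of $L$ on $F$ has dimension at least $r$ over $C$.
\end{lem}

\begin{proof}
The element $f(P_i) \in F^\times$ has norm $u(P_i) = 1$. By Hilbert's Theorem 90, there is $x_i \in F^\times$ with $\sigma(x_i) = f(P_i)x_i$. Then $\sigma^j(x_i) = f_j(P_i)x_i$ for all $j \geq 0$. Since $v(P_i) = 1$, this gives $\tau(x_i) = h(P_i)x_i$. So $Lx_i = 0$ by (\ref{threeterm}).

Suppose that $\sum_i c_ix_i = 0$ with $c_i \in C$. Applying $\sigma^j$ gives $\sum_i c_ix_if_j(P_i) = 0$ for all $j \geq 0$. For large $j$, evaluation at $P_1, \ldots, P_r$ maps $H^0(\DD + jQ_0)$ onto $F^r$. So all $c_i$ are zero.
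\end{proof}

\begin{lem} \label{detlem}
Regard $a\sigma$ and $b\tau$ as $C$-linear maps on $F$. Then
$$\det(1 + \lambda a\sigma + \mu b\tau) = \Phi(\lambda,\mu).$$
\end{lem}

\begin{proof}
Identify $F \otimes_C C^{alg}$ with the space of $n$-periodic sequences, by $x \otimes 1 \mapsto (\sigma^j(x))_j$. The operator becomes
$$(x_j)_j \mapsto \big(x_j + \lambda\sigma^j(a)x_{j+1} + \mu\sigma^j(b)x_{j+s}\big)_j.$$
With finitely many exceptions, a zero $(\lambda,\mu) \in \gm^2(C^{alg})$ of $\Phi$ determines a point $P$ of $X$ at which all conjugates of $f$ are finite and nonzero. Put $x_j := \lambda^{-j}f_j(P)$. This sequence is $n$-periodic, because $f_{j+n} = uf_j$ and $u(P) = \lambda^n$. Moreover,
$$\lambda x_{j+1} = x_j \cdot (\sigma^j f)(P), \qquad \mu x_{j+s} = x_j \cdot (\sigma^j h)(P).$$
By the conjugates of (\ref{threeterm}), the operator kills this sequence.

So the determinant vanishes on the curve $\Phi = 0$ in $\gm^2$. That curve is reduced, being \'etale over an integral curve, and $\Phi$ is divisible by neither $\lambda$ nor $\mu$. Thus $\Phi$ divides the determinant. Now $\Phi$ has degree $n$, the determinant has degree at most $n$, and both have constant term $1$.
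\end{proof}

\begin{proof}[Proof of Theorem \ref{twothm}]
Suppose that the theorem fails, and keep the notation above. Put $L' := a\sigma + cb\tau$. On $F$ we have
$$\det(L + \epsilon L') = \Phi(1+\epsilon, 1+c\epsilon),$$
which vanishes to order exactly $r$ at $\epsilon = 0$, by Lemma \ref{curvelem}(2). Let $r'$ be the dimension of $\ker(L|_F)$. The determinant is divisible by $\epsilon^{r'}$. Up to a nonzero factor, the coefficient of $\epsilon^{r'}$ is the determinant of the map $\ker(L|_F) \to \operatorname{coker}(L|_F)$ induced by $L'$. Since $r' \geq r$ by Lemma \ref{kerlem}, we get $r'=r$, and that map is bijective.

Let $\Tr$ be the trace from $F$ to $C$. The operator $L^*$ is adjoint to $L$ for the trace form, so $\ker(L^*|_F)$ is dual to $\operatorname{coker}(L|_F)$. Thus $(x,y) \mapsto \Tr(y\,L'x)$ has rank $r$ on $\ker(L|_F) \times \ker(L^*|_F)$.

We compare this with (\ref{pairing}). For such $x$ and $y$, the elements $\alpha$ and $\beta$ lie in $F$. Write $\beta - n^{-1}\Tr\beta = (\sigma - 1)z_0$ with $z_0 \in F$, and take $z := z_0 + n^{-1}(\Tr\beta)\xi$. Then
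$$\langle x,y \rangle = \alpha + (\tau - 1)z_0 + cn^{-1}\Tr\beta.$$
The left side lies in $C$, so taking traces gives
$$n\langle x,y \rangle = \Tr\alpha + c\Tr\beta = \Tr(ya\sigma(x)) + c\Tr(yb\tau(x)) = \Tr(y\,L'x).$$
So the form (\ref{pairing}) has rank at least $r$. Here $\tau$ is fixed and $r$ is arbitrary, which contradicts Lemma \ref{ranklem}.
\end{proof}

\subsection{Solvable groups.}

\begin{proof}[Proof of Theorem \ref{groupthm}]
The field $k$ with the trivial action embeds in a model of $\qq$ACFA. By \cite{Med}, each nonzero element of $\qq$ acts there as the automorphism of a model of ACFA. This gives the required actions for all subgroups of $\qq$, and a supersimple one for $\zz$.

Conversely, suppose that $G$ has a faithful, locally supersimple action on $K$ over $k$. Theorems \ref{onethm} and \ref{twothm} apply to every finite reduct, and their conclusions pass from the monster model to $K$. In particular, $K$ is algebraically closed. By the Artin--Schreier theorem, a nontrivial element of finite order would have a real closed fixed field, contradicting simplicity. So $G$ is torsion-free. By Theorem \ref{twothm}, every abelian subgroup of $G$ embeds into $\qq$.

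Let $A$ be the last nontrivial term of the derived series of $G$, and fix $1 \neq \sigma \in A$. Let $1 \neq \tau \in G$. As $A$ is normal and embeds into $\qq$, we have $\tau\sigma^m\tau^{-1} = \sigma^{m'}$ for some nonzero $m$ and $m'$. So $\tau$ maps $\fix(\sigma^m)$ onto $\fix(\sigma^{m'})$. By Theorem \ref{onethm}, these fields have degrees $|m|$ and $|m'|$ over $\fix(\sigma)$. They have the same SU-rank in $(K,\sigma,\tau)$, so $|m| = |m'|$ by Fact \ref{superfact}.

Hence $\tau^2$ commutes with $\sigma^m$, and so $\tau^i = \sigma^j$ for some nonzero $i$ and $j$. Conjugation by $\tau$ is then an automorphism of a subgroup of $\qq$ that fixes a nonzero element, so it is trivial on $A$. Thus $A$ is central and $G/A$ is torsion. Finitely generated solvable torsion groups are finite, so every finitely generated subgroup of $G$ has centre of finite index. By Schur's theorem its commutator subgroup is finite, and hence trivial. So $G$ is abelian, and embeds into $\qq$.

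Finally, suppose that $G \leq \qq$ is not cyclic. Then it has an infinite strictly increasing chain of nontrivial cyclic subgroups. By Theorem \ref{onethm}, their fixed fields form a strictly decreasing chain. These fields are infinite, so each has infinite additive index in the previous one. By Fact \ref{superfact}, the full theory is not supersimple.
\end{proof}

\section*{Appendix}

Here we prove Lemma \ref{trinlem}. Let $a$ and $b$ be indeterminates, and let $\rho_1, \ldots, \rho_n$ be the roots of $1 + aX + bX^n$. It suffices to show that $\qq(a,b,\rho_1^{1/w},\ldots,\rho_n^{1/w})$ is a regular extension of $\qq$. Indeed, it is then the function field of a geometrically integral variety, whose points over the PAC field $k$ are Zariski-dense. Its degree over $\qq(a,b)$ is at most $n!\,w^n$. We show that it has exactly this degree after extending constants to $\qq^{alg}$.

Let $E := \qq^{alg}(a,b,\rho_1,\ldots,\rho_n)$ and $\Omega := \qq(a)^{alg}$. Over $\Omega$, the map $X \mapsto b = -(1+aX)/X^n$ has degree $n$. It is totally ramified over $\infty$, and has ramification type $(n-1,1)$ over $0$. By Riemann--Hurwitz, it has exactly one further ramification point, which is simple. So its monodromy group is doubly transitive and contains a transposition. Hence $E$ has Galois group $S_n$ over $\qq^{alg}(a,b)$.

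Setting $b = t^{n-1}$ embeds $E$ into $\Omega((t))$. One root becomes a unit, and the others have valuation $-1$. By symmetry, for each $i$ there is a valuation $v_i : E^\times \to \zz$ with $v_i(\rho_i) = 0$ and $v_i(\rho_j) = -1$ for $j \neq i$. The substitution $a \mapsto a/t$, $b \mapsto b/t^n$ extends to an embedding of $E$ into $E(t)$ that sends the roots to the elements $t\rho_j$. This gives a valuation $v_0 : E^\times \to \zz$ with $v_0(\rho_j) = 1$ for all $j$.

The homomorphism $v_0 + v_i$ sends $\rho_i$ to $1$ and the other roots to $0$. So the roots generate a subgroup of order $w^n$ in $E^\times/(E^\times)^w$. By Kummer theory, adjoining their $w$th roots to $E$ gives an extension of degree $w^n$. \qed

\end{document}
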